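\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\no}[1]{\lVert #1\rVert}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pbmo}{PBMO}

\title[Forward-in-time exponential integrability]{A short proof of the characterization of domains with exponentially integrable parabolic forward-in-time BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Myyryl\"ainen, Oikari and Saari described the open sets of the space time on which parabolic forward-in-time BMO functions have exponentially integrable positive parts. We give a short proof of their theorem that quotes only the five covering lemma and the Lebesgue differentiation theorem. Sufficiency follows by counting the levels that a function crosses along a chain, and necessity by smoothing a curve of nearly least action.
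\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation and main result}
By the theorem of John and Nirenberg \cite{JN}, bounded mean oscillation (BMO) on a cube forces exponential integrability on that cube. Smith and Stegenga \cite{SS} showed that the cube can be replaced by a domain precisely when the quasihyperbolic distance to a base point grows at most logarithmically towards the boundary. Such domains are called H\"older domains.

The variant of BMO that arises from parabolic equations controls positive oscillation in the future and negative oscillation in the past, with a time lag in between. For this class, product domains were treated in \cite{Saa} and \cite{KMY}. Myyryl\"ainen, Oikari and Saari \cite{MOS} then defined forward-in-time (FIT) H\"older domains and settled the case of general open sets. Our purpose is to give a simpler proof of their theorem. The terminology is recalled in Sections \ref{sec:setup} and \ref{sec:outline}. We write $\Omega_{t_0}^+$ for the part of $\Omega$ after time $t_0$, and $t_\Omega^-$, $t_\Omega^+$ for the infimum and supremum of the time coordinate on $\Omega$.

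\begin{theorem}[\cite{MOS}]\label{thm:main}
Let $n\ge1$, $1<p<\infty$ and $t_0\in\R$, and let $\Omega\subset\R^{n+1}$ be open.
\begin{itemize}
\item Suppose that $\Omega$ is a $(t_0,A)$-FIT H\"older domain for some $A\in[2,\infty)^3$. Then there are $C,\eta>0$ and $s_0\in(t_\Omega^-,t_0)$ such that every $f\in\pbmo^+(\Omega_{s_0}^+)$ of nonzero seminorm satisfies
\begin{equation}\label{eq:main}
\inf_{c\in\R}\int_{\Omega_{t_0}^+}\exp\Bigl(\eta(f(z)-c)_+/\no{f}_{\pbmo^+(\Omega_{s_0}^+)}\Bigr)\,dz\le C.
\end{equation}
\item Suppose that $\Omega$ is $s_0$-FIT connected for some $s_0<t_0$, and that \eqref{eq:main} holds for some $C,\eta>0$ and all such $f$. Then $\Omega$ is a $(t_0,A)$-FIT H\"older domain for every $A\in[2,\infty)^3$ with $A_2>2$.
\end{itemize}
\end{theorem}

In \cite{MOS} the chain parameter $A$ is suppressed from the statement by the normalization $A=(2,2,2)$. This needs a small correction: when $A_2=2$, chains cannot move in space, and no set with $\Omega_{t_0}^+\ne\varnothing$ satisfies the definition. All choices with $A_2>2$ give the same class of domains. Both facts are proved in Section \ref{sec:remarks}.

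Since $s_0>t_\Omega^-$ in the first part, the second formulation in \cite{MOS} follows by applying Theorem \ref{thm:main} at each time.

\begin{theorem}[\cite{MOS}]\label{thm:all}
Let $A\in[2,\infty)^3$ with $A_2>2$, and let $\Omega$ be $t_0$-FIT connected for every $t_0\in(t_\Omega^-,t_\Omega^+)$. Then $\Omega$ is a $(t_0,A)$-FIT H\"older domain for every such $t_0$ if and only if, for every such $t_0$, the estimate \eqref{eq:main} holds with some $s_0\in(t_\Omega^-,t_0)$ and $C,\eta>0$ independent of $f$.
\end{theorem}

The only earlier proof known to us is the original one. Its sufficiency part establishes decay of the boundary layers by means of the maximal theorem, and combines it with a Whitney type covering and the local parabolic John--Nirenberg inequality. Its necessity part shows that the length of the shortest chain is a parabolic BMO function, using a compactness argument and the equivalence of local and global parabolic BMO seminorms. Both parts use a lower bound for chain lengths obtained from the Harnack inequality and the Barenblatt solution of a doubly nonlinear equation.

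None of these tools is needed here. For sufficiency, we count the integers $\ell$ such that a given function is close to $\ell$ on a fixed portion of some cylinder containing $z$. This count is locally exponentially integrable for \emph{every} measurable function. Following one chain that converges to $z$, we bound $f(z)$ by the counts of two functions: $f$ itself and the logarithm of the distance to the boundary. For necessity, we test \eqref{eq:main} with a distance defined by curves. It belongs to parabolic BMO by the triangle inequality and one explicit integral. A curve is then turned into a chain by convolving it and sampling at equal steps.

\subsection*{Literature and origin of the ideas}
The parabolic John--Nirenberg inequality is due to Moser \cite{Mos}, with other proofs in \cite{FG,Aim,KMY}. For recent characterizations of parabolic BMO on the whole space time, see \cite{KYY,LV}.

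Several ingredients below adapt known ideas. Testing with a distance function is the strategy of \cite{SS,KMY,MOS}. That a short chain must contain many cylinders comparable to their distance from its endpoint is the mean porosity principle of \cite{SS,KR,Buc}, also used in \cite{MOS}. Lemma \ref{lem:count} is a form of the exponential integrability of the overlap of a sparse family, and is closely related to an estimate of Fefferman and Stein \cite{FS}. Its proof uses an ordered expansion, as in Khas'minskii's lemma \cite{Kha}. Lemma \ref{lem:pointwise} is a pointwise domination in the spirit of \cite{Ler}, and its level crossings correspond to the stopping rule in \cite{FG,KMY}. Action integrals along space-time curves are familiar from the Harnack estimates of Li and Yau \cite{LY} and of Auchmuty and Bao \cite{AB}. Finally, producing a slowly varying function by an exponential kernel is the device behind frequency envelopes \cite{Tao}.

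\subsection*{Plan of the paper}
Section \ref{sec:setup} fixes the geometric notions. Section \ref{sec:outline} reduces Theorem \ref{thm:main} to four lemmas, which are proved independently of each other in Sections \ref{sec:count}--\ref{sec:necessity}. Section \ref{sec:remarks} discusses the parameter $A$ and restates the H\"older condition in terms of curves.

\section{Geometric set-up}\label{sec:setup}

Fix $p\in(1,\infty)$ and put $p'=p/(p-1)$. For $z=(x,t)\in\R^n\times\R$ and $s\in\R$, we write $z+s=(x,t+s)$ and $\pi_T(z)=t$. Distances refer to the metric
\[
d((x,t),(y,s))=\max(|x-y|,|t-s|^{1/p}).
\]
A \emph{cylinder} is an open ball $P=B_d(z,r)$. It has centre $c(P)=z=(x,t)$ and radius $r(P)=r$, and its measure is a constant multiple of $r^{n+p}$. We set $\lambda P=B_d(z,\lambda r)$ and
\[
P^\pm=P\pm3r^p,\qquad \wt P=B(x,r)\times(t-4r^p,t+4r^p),\qquad \lambda\wt P=\wt{\lambda P}.
\]
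Thus $\wt P$ is the convex hull of $P^+\cup P^-$, and its diameter is at most $8r$. Averages are denoted by $f_E=\fint_Ef$. The letter $D$ and the symbols $\lesssim$, $\sim$ refer to constants that may depend on $n$, $p$, $A$ and the fixed data of the domain, but not on the point or the scale considered.

We quote two facts, valid for any doubling measure on a metric space \cite[Chapters 1 and 2]{Hei}. First, a family of cylinders with bounded radii has a countable disjoint subfamily whose fivefold dilates cover the union of the family. Second, if $f$ is locally integrable, then $\fint_{B_d(z,r)}|f-f(z)|\to0$ as $r\to0$ for almost every $z$. Such $z$ are called Lebesgue points.

For an open set $\Omega$ and a time $t_0$, let $\Omega_{t_0}^\pm=\{(x,t)\in\Omega:\pm(t-t_0)>0\}$ and
\[
\delta(z)=\dist(z,\Omega^c)\in[0,\infty],\qquad \Delta(z)=\min\bigl(\delta(z),|\pi_T(z)-t_0|^{1/p}\bigr).
\]
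The function $\Delta$ is $1$-Lipschitz on $\R^{n+1}$, and on $\Omega_{t_0}^+$ it equals the distance to $(\Omega_{t_0}^+)^c$. Note that
\begin{equation}\label{eq:margin}
2\wt P\subset\Omega\quad\Longrightarrow\quad\delta\ge r(P)\text{ on }\wt P.
\end{equation}
The next two definitions come from \cite{MOS}.

\begin{definition}[FIT chains]
Let $A=(A_1,A_2,A_3)\in[2,\infty)^3$. A pair of cylinders $(P,Q)$ is a \emph{link} if
\[
1/A_1\le|Q|/|P|\le A_1,\qquad|P^+\cap Q^-|\ge|P\cup Q|/A_2.
\]
A \emph{chain} in $\Omega$ from $Q_1$ to $Q_N$ is a sequence of cylinders $Q_1,\dots,Q_N$ such that consecutive pairs are links and $A_3\wt Q_j\subset\Omega$ for all $j$. The least length $N$ of a chain from $P$ to $Q$ is denoted by $k_{\Omega,A}(P,Q)$. It is infinite if there is no such chain.
\end{definition}

\begin{definition}[FIT connectivity and FIT H\"older domains]
The set $\Omega$ is \emph{$t_0$-FIT connected}, with central cylinder $R_*\subset\Omega_{t_0}^-$, if for each $z\in\Omega_{t_0}^+$ there are $Q$ and $A$ with $z\in Q^+\subset\Omega_{t_0}^+$ and $k_{\Omega,A}(R_*,Q)<\infty$. For a fixed $A$, it is a \emph{$(t_0,A)$-FIT H\"older domain} if in addition there is $K>0$ such that
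\begin{equation}\label{eq:holder}
\inf_{z\in Q^+,\ Q\subset\Omega_{t_0}^+}k_{\Omega,A}(R_*,Q)\le K\log_2(1+1/\Delta(z)),\qquad z\in\Omega_{t_0}^+.
\end{equation}
\end{definition}

The left-hand side of \eqref{eq:holder} is at least $1$, so in a FIT H\"older domain
\begin{equation}\label{eq:thin}
\Delta\le2K\quad\text{on }\Omega_{t_0}^+.
\end{equation}

We shall also use a continuous counterpart of $k_{\Omega,A}$.

\begin{definition}[Action]
A \emph{forward curve} is the graph $\{(x(t),t):a\le t\le b\}\subset\Omega$ of a continuous, piecewise $C^1$ function. Its \emph{action} is
\[
\int_a^b\Bigl(|\dot x(t)|^{p'}+\delta(x(t),t)^{-p}\Bigr)\,dt.
\]
We let $q(w,z)\in[0,\infty]$ be the infimum of the actions of forward curves that start at $w$ and end at $z$.
\end{definition}

Concatenation gives $q(w,z)\le q(w,v)+q(v,z)$. Passing from chains to curves is easy.

\begin{proposition}\label{prop:polygon}
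If $z\in Q^+$, then $q(c(R),z)\le16\,k_{\Omega,A}(R,Q)$.
\end{proposition}

\begin{proof}
Take a chain $Q_1,\dots,Q_N$ from $R$ to $Q$, with radii $r_j$. Form a polygon from $c(R)$ to $z$ with one vertex in each $Q_j^+\cap Q_{j+1}^-$. Its $j$th edge lies in $\wt Q_j$, takes time between $2r_j^p$ and $8r_j^p$, and moves at most $2r_j$ in space. By this and \eqref{eq:margin}, both terms of the integrand are at most $r_j^{-p}$ on that edge.
\end{proof}

\section{The main line of the proof}\label{sec:outline}

\begin{definition}[Parabolic BMO]
For an open set $O\subset\R^{n+1}$, the class $\pbmo^+(O)$ consists of the functions $f\in L^1_{\rm loc}(O)$ for which
\[
\no{f}_{\pbmo^+(O)}=\sup_{\wt P\subset O}\ \inf_{c\in\R}\Bigl(\fint_{P^+}(f-c)_++\fint_{P^-}(c-f)_+\Bigr)<\infty.
\]
\end{definition}

\begin{definition}[Visible levels]
Let $\theta\in(0,1)$, and let $g$ be a measurable real function on a measurable subset of $\R^{n+1}$. An integer $\ell$ is a level of $g$ \emph{visible} from $z$ if some cylinder $B\ni z$ with $r(B)\le1/\theta$ satisfies
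\begin{equation}\label{eq:visible}
\bigl|B\cap\{\ell-\tfrac12\le g<\ell+\tfrac12\}\bigr|\ge\theta|B|.
\end{equation}
The number of levels visible from $z$ is denoted by $\nu_g(z)$.
\end{definition}

Each level is visible from an open set of points, so $\nu_g$ is measurable. Decreasing $\theta$ can only increase $\nu_g$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both parts are trivial if $\Omega_{t_0}^+$ is empty, so we assume that it is not.

\emph{Sufficiency.} The first lemma involves neither the domain nor BMO.

\begin{lemma}\label{lem:count}
There is $\alpha=\alpha(n,p,\theta)>0$ such that, for every measurable $g$, every $z_*\in\R^{n+1}$ and every $\beta>0$,
\[
\int_{\R^{n+1}}e^{\alpha\nu_g(z)-\beta d(z,z_*)}\,dz\le D(n,p,\theta,\beta).
\]
\end{lemma}

The second lemma is a pointwise bound. The distance on its left-hand side takes care of unbounded domains.

\begin{lemma}\label{lem:pointwise}
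Let $\Omega$ be a $(t_0,A)$-FIT H\"older domain with $\Omega_{t_0}^+\ne\varnothing$, and let $z_*=c(R_*)$. There are $s_0\in(t_\Omega^-,t_0)$, $\theta,\kappa\in(0,1)$ and $D_0>0$ such that, whenever $\no{f}_{\pbmo^+(\Omega_{s_0}^+)}\le\kappa$,
\[
(f(z)-f_{R_*^-})_++d(z,z_*)\le D_0\bigl(1+\nu_f(z)+\nu_{\log\Delta}(z)\bigr)\quad\text{for a.e. }z\in\Omega_{t_0}^+.
\]
Here $\log\Delta$ is defined on the whole set $\{\Delta>0\}$.
\end{lemma}

These lemmas are proved in Sections \ref{sec:count} and \ref{sec:pointwise}. For $f$ as in Lemma \ref{lem:pointwise} and $\beta=\alpha/(2D_0)$, we get
\[
e^{\beta(f(z)-f_{R_*^-})_+}\le e^{\alpha/2}\bigl(e^{\alpha\nu_f(z)}+e^{\alpha\nu_{\log\Delta}(z)}\bigr)e^{-\beta d(z,z_*)}.
\]
By Lemma \ref{lem:count}, the integral of the right-hand side is bounded independently of $f$. By homogeneity, \eqref{eq:main} holds with $\eta=\kappa\beta$, and with the explicit constant $c=f_{R_*^-}$.

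\emph{Necessity.} Let $z_*\in\Omega_{s_0}^-$ be the centre of the central cylinder given by $s_0$-FIT connectivity. The test function is $u=q(z_*,\cdot)$.

\begin{lemma}\label{lem:test}
The function $u$ is measurable and locally bounded on $\Omega_{s_0}^+$. If $\wt P\subset\Omega_{s_0}^+$ and $w=c(P)$, then
\begin{equation}\label{eq:test}
\fint_{P^+}(u-u(w))_++\fint_{P^-}(u(w)-u)_+\le D(n,p).
\end{equation}
\end{lemma}

The last lemma converts a bound for $q$ into a chain.

\begin{lemma}\label{lem:chain}
Let $\Omega\subsetneq\R^{n+1}$ be open, $z_*\in\Omega$ and $A\in[2,\infty)^3$ with $A_2>2$. There are a cylinder $R\subset\Omega_{\pi_T(z_*)}^-$ and a constant $D$ with the following property. If $q(z_*,z)<\infty$ and $0<r\le\delta(z)$, then some cylinder $Q$ with $z\in Q^+$ and $\wt Q\subset B_d(z,r)$ satisfies
\[
k_{\Omega,A}(R,Q)\le D\Bigl(1+q(z_*,z)+\log\frac{\delta(z)}r\Bigr).
\]
\end{lemma}

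Both are proved in Section \ref{sec:necessity}. By Lemma \ref{lem:test}, $u\in\pbmo^+(\Omega_{s_0}^+)$, so \eqref{eq:main} gives $\int_{\Omega_{t_0}^+}e^{bu}<\infty$ for some $b>0$. (Should the seminorm of $u$ vanish, use $u+M1_{P^+}$, where $\wt P\subset\Omega_{s_0}^+$ and $M$ is large. Its seminorm is finite and at least $u_{P^+}+M-u_{P^-}>0$.)

Given $z\in\Omega_{t_0}^+$, let $P=B_d(z,\Delta(z)/4)$, so that $\wt P\subset\Omega_{t_0}^+$. By \eqref{eq:test} and Jensen's inequality,
\[
u(z)\le D+\fint_{P^-}u\le D+\frac1b\log\Bigl(\frac1{|P|}\int_{\Omega_{t_0}^+}e^{bu}\Bigr).
\]
Hence there are $D_1,D_2>0$ with
\begin{equation}\label{eq:qholder}
q(z_*,z)\le D_1\log\frac{D_2}{\Delta(z)},\qquad z\in\Omega_{t_0}^+.
\end{equation}
In particular $\Delta\le D_2$ on $\Omega_{t_0}^+$. Also $\delta\le2D_2$ there, because the later half of $B_d(z,\delta(z))$ lies in $\Omega_{t_0}^+$ and contains a cylinder of radius $\delta(z)/2$. Lemma \ref{lem:chain} with $r=\Delta(z)$ now gives $Q$ with $z\in Q^+$, $\wt Q\subset\Omega_{t_0}^+$ and
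\[
k_{\Omega,A}(R,Q)\lesssim1+\log\frac{2D_2}{\Delta(z)}\lesssim\log_2\Bigl(1+\frac1{\Delta(z)}\Bigr).
\]
Thus $\Omega$ is a $(t_0,A)$-FIT H\"older domain with central cylinder $R$.
\end{proof}

\section{Proof of Lemma \ref{lem:count}: Counting levels}\label{sec:count}

For each $\ell$, apply the five covering lemma to the cylinders $B$ of radius at most $1/\theta$ that satisfy \eqref{eq:visible}. List the resulting dilates $5B$, for all $\ell$ and allowing repetitions, as $S_1,S_2,\dots$. Then $\nu_g\le\sum_i1_{S_i}$. The corresponding sets in \eqref{eq:visible} are pairwise disjoint sets $F_i\subset S_i$ with $|F_i|\ge\theta5^{-n-p}|S_i|$.

For a cylinder $S$, write $i\prec S$ if $S_i$ meets $S$ and $r(S_i)\le r(S)$. In that case $F_i\subset3S$, so
\begin{equation}\label{eq:packing}
\sum_{i\prec S}|S_i|\le\Lambda|S|,\qquad\Lambda=15^{n+p}/\theta.
\end{equation}
Let $B_0$ be any cylinder of radius $5/\theta$. If $m$ of the cylinders $S_i$ have a common point in $B_0$, order them by nonincreasing radius, and bound the measure of their intersection by that of the last one. Using \eqref{eq:packing} $m$ times, we get
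\[
\sum_{\#I=m}\Bigl|B_0\cap\bigcap_{i\in I}S_i\Bigr|
\le\sum_{i_1\prec B_0}\ \sum_{i_2\prec S_{i_1}}\cdots\sum_{i_m\prec S_{i_{m-1}}}|S_{i_m}|\le\Lambda^m|B_0|.
\]
Define $\alpha$ by $e^\alpha=1+1/(2\Lambda)$. Expanding the product gives
\[
\int_{B_0}e^{\alpha\nu_g}\le\int_{B_0}\prod_i\Bigl(1+\frac{1_{S_i}}{2\Lambda}\Bigr)\le\sum_{m\ge0}2^{-m}|B_0|=2|B_0|.
\]
Finally, cover $\R^{n+1}$ by a lattice of translates of $B_d(z_*,5/\theta)$. The suprema of $e^{-\beta d(\cdot,z_*)}$ over these translates are summable, and the lemma follows. \qed

\section{Proof of Lemma \ref{lem:pointwise}: The pointwise bound}\label{sec:pointwise}

For each $z\in\Omega_{t_0}^+$, fix a chain $Q_1=R_*,\dots,Q_N$ with
\[
z\in Q_N^+,\qquad Q_N\subset\Omega_{t_0}^+,\qquad N\le K\log_2(1+1/\Delta(z)).
\]
Then $N\ge2$. Write $r_j=r(Q_j)$ and $t_j=\pi_T(c(Q_j))$ for $1\le j\le N$. The times $t_j$ increase with $j$, starting from $t_1=\pi_T(z_*)<t_0$.

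The radii are uniformly bounded. Indeed, either $2r_j^p\le t_0-t_1$, or $Q_j^+\subset\Omega_{t_0}^+$ and then $r_j\le2K$ by \eqref{eq:thin}. By \eqref{eq:margin},
\begin{equation}\label{eq:half}
\Delta\ge r_j\text{ on }Q_j^+\text{ if }t_j\ge t_0,\qquad\Delta\ge r_j\text{ on }Q_j^-\text{ if }t_j\le t_0.
\end{equation}
In particular $r_N\le\Delta(z)$.

Let $s_0$ be the infimum of $t_j-5r_j^p$ over all $z$ and $j$. It is finite and less than $t_0$. Since $2\wt Q_j\subset\Omega$, we have $t_j-8r_j^p\ge t_\Omega^-$. So if $t_\Omega^-$ is finite, then $s_0\ge\frac38t_1+\frac58t_\Omega^-$. In either case $s_0>t_\Omega^-$.

\smallskip
\textit{Step 1.} We show that, for small enough $\theta$,
\begin{equation}\label{eq:length}
d(z,z_*)\lesssim N\lesssim1+\nu_{\log\Delta}(z).
\end{equation}
Put $\sigma_j=\Delta(z)+r_j+\dots+r_N$ and $\sigma_{N+1}=\Delta(z)$. Consecutive sets $\wt Q_i$ intersect and $z\in\wt Q_N$, so every point of $\wt Q_j$ is within $8(r_j+\dots+r_N)$ of $z$. This gives the first inequality in \eqref{eq:length}, and also
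\begin{equation}\label{eq:near}
\wt Q_j\subset B_d(z,8\sigma_j),\qquad\Delta\le8\sigma_j\text{ on }\wt Q_j.
\end{equation}

Let $G$ be the set of $j\le N$ with $r_j\ge\sigma_{j+1}/(4K)$. For all $j\le N$ we have $r_j\le A_1\sigma_{j+1}$, since $r_j\le A_1r_{j+1}$ for $j<N$ and $r_N\le\Delta(z)$. Using \eqref{eq:thin} and $\sigma_1\ge r(R_*)$, we obtain
\[
N\le D+2K\log\frac{\sigma_1}{\sigma_{N+1}}\le D+2K\sum_{j=1}^N\frac{r_j}{\sigma_{j+1}}\le D+\frac N2+2KA_1\,\#G.
\]
Thus $N\lesssim1+\#G$.

Let $j\in G$. Then $\sigma_j\sim r_j\lesssim1$. By \eqref{eq:half} and \eqref{eq:near}, $|\log\Delta-\log\sigma_j|\lesssim1$ on one of the cylinders $Q_j^\pm$, which fills a fixed portion of $B_d(z,8\sigma_j)$. If $\theta$ is small, the pigeonhole principle therefore gives a level $\ell_j$ of $\log\Delta$, visible from $z$, with $|\ell_j-\log\sigma_j|\lesssim1$. The numbers $\log\sigma_j$, $j\in G$, are at least $\log(1+1/(4K))$ apart. So each level is obtained boundedly many times, and $\#G\lesssim\nu_{\log\Delta}(z)$. This proves \eqref{eq:length}.

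\smallskip
\textit{Step 2.} We prolong the chain so that it converges to $z$. To make room before $z$, we first move the last cylinder slightly into the past. Let $\tau=r_N^p/A_2$, and define cylinders $P_j$ by
\[
P_j=Q_j\ \ (j<N),\qquad P_N=Q_N-\tau,\qquad P_{N+i}^+=B_d\bigl(z-2^{-i}\tau,\,(2^{-i}\tau/6)^{1/p}\bigr)\ \ (i\ge1).
\]
For $j>N$,
\begin{equation}\label{eq:tail}
\wt P_j\subset B_j:=B_d\bigl(z,13^{1/p}r(P_j)\bigr)\subset B_d(z,r_N)\subset\Omega_{t_0}^+.
\end{equation}
Also $\wt P_N\subset2\wt Q_N$. By the choice of $s_0$, all the sets $\wt P_j$ lie in $\Omega_{s_0}^+$.

The overlaps $V_j=P_j^+\cap P_{j+1}^-$ satisfy
\begin{equation}\label{eq:overlap}
|V_j|\ge16\kappa\max(|P_j|,|P_{j+1}|),\qquad j\ge1,
\end{equation}
for some $\kappa=\kappa(n,p,A)\in(0,1/16]$. For $j<N-1$ this is the link condition. For $j=N-1$, the translation removes at most $|Q_N|/(2A_2)$ from the overlap, which is at most half of it. For $j\ge N$, the cylinder $P_{j+1}^-$ is centred at the point $z-2^{N-j}\tau$ of $P_j^+$, and $r(P_j)\lesssim r(P_{j+1})\le r(P_j)$.

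\smallskip
\textit{Step 3.} We count the levels that $f$ crosses. Let $\no{f}_{\pbmo^+(\Omega_{s_0}^+)}\le\kappa$, and let $z$ be a Lebesgue point of $f$. Choose $a_j\in\R$ with
\begin{equation}\label{eq:aj}
\fint_{P_j^+}(f-a_j)_++\fint_{P_j^-}(a_j-f)_+\le2\kappa.
\end{equation}
By \eqref{eq:overlap},
\begin{equation}\label{eq:link}
\fint_{V_j}\bigl((f-a_j)_++(a_{j+1}-f)_+\bigr)\le\frac14.
\end{equation}
The integrand is at least $a_{j+1}-a_j$, and $a_1\le f_{R_*^-}+2\kappa$. Hence $a_N\le f_{R_*^-}+N$.

By \eqref{eq:tail}, $f_{P_j^+}\to f(z)$, so \eqref{eq:aj} gives $\liminf_j a_j\ge f(z)-1$. Consequently, for each integer $\ell$ with $a_N\le\ell<f(z)-1$ there is $j\ge N$ such that
\[
a_j\le\ell<a_{j+1}.
\]
For this $j$ the two one-sided bounds combine: the integrand in \eqref{eq:link} is at least $|f-\ell|$. Therefore $|f-\ell|<1/2$ on at least half of $V_j$. By \eqref{eq:tail} and \eqref{eq:overlap}, $V_j$ fills a fixed portion of $B_{j+1}$, whose radius is at most $r_N\lesssim1$. So $\ell$ is a level of $f$ visible from $z$, provided that $\theta$ is small. Counting these integers gives
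\[
f(z)\le a_N+2+\nu_f(z)\le f_{R_*^-}+N+2+\nu_f(z).
\]
Together with \eqref{eq:length}, this proves the lemma. \qed

\section{Proofs of Lemmas \ref{lem:test} and \ref{lem:chain}: Curves}\label{sec:necessity}

\begin{proof}[Proof of Lemma \ref{lem:test}]
By Proposition \ref{prop:polygon}, $u$ is finite on $\Omega_{s_0}^+$. It is also upper semicontinuous there. To see this, translate so that $z_*=0$, and take a forward curve from $0$ to $z$. For $z'$ near $z$, its image under the linear map $v\mapsto v+\frac{\pi_T(v)}{\pi_T(z)}(z'-z)$ is a forward curve from $0$ to $z'$, whose action tends to the original one as $z'\to z$. Since $u\ge0$, it follows that $u$ is measurable and locally bounded.

By the triangle inequality, the left-hand side of \eqref{eq:test} is at most
\[
\fint_{P^+}q(w,z)\,dz+\fint_{P^-}q(z,w)\,dz.
\]
We use only curves in $\wt P$ and the bound $\delta\ge\dist(\cdot,\wt P^c)$, so by time reflection it suffices to estimate the second term. The action is invariant under translations and under the dilations $(x,t)\mapsto(\lambda x,\lambda^pt)$ of curve and domain. We may thus take $P=B_d(0,1)$.

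Let $z=(y,\tau)\in P^-$ and $\varepsilon=\min(1-|y|,(4+\tau)^{1/p})\le1$. Join $z$ to the origin by
\[
x(t)=\Bigl(1-\frac{\rho(t)-\varepsilon}{\rho(0)-\varepsilon}\Bigr)y,\qquad\rho(t)=(\varepsilon^p+t-\tau)^{1/p},\qquad\tau\le t\le0.
\]
As $-4<\tau<-2$, we have $2^{1/p}-1\le\rho(0)-\varepsilon\le5$. Hence $|\dot x|\lesssim\rho^{1-p}$, and
\[
1-|x(t)|\ge\max\Bigl(\varepsilon,\frac{\rho(t)-\varepsilon}5\Bigr)\ge\frac{\rho(t)}6,\qquad4-|t|\ge\rho(t)^p.
\]
So both $|\dot x|^{p'}$ and $\delta^{-p}$ are $\lesssim\rho^{-p}$ along the curve, and
\[
q(z,0)\lesssim\int_\tau^0\frac{dt}{\varepsilon^p+t-\tau}\le\log(1+4\varepsilon^{-p}).
\]
The last expression is integrable in $z$ over $P^-$.
\end{proof}

A curve of small action may change its speed abruptly, whereas consecutive radii in a chain must be comparable. We remove this obstacle by a convolution.

\begin{proof}[Proof of Lemma \ref{lem:chain}]
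Fix $\tau_0>0$ such that the closed segment from $z_0=z_*-\tau_0$ to $z_*$ lies in $\Omega$. Follow this segment, and then a forward curve from $z_*$ to $z$ of action at most $q(z_*,z)+1$.

\smallskip
\textit{Step 1.} We reparametrize the curve. Let $\varepsilon=1/(14p)$, and write the curve as $\gamma(s)=(x(s),t(s))$, $0\le s\le S$, where $s$ is $\varepsilon^{-p}$ times the action accumulated since $z_0$. Then $S\lesssim1+q(z_*,z)$. Extend $\gamma$ by $z_0$ for $s<0$ and by $z$ for $s>S$, and put $\omega(s)=\delta(\gamma(s))$.

Primes on functions denote derivatives in $s$. On $(0,S)$ we have $t'\,(|\dot x|^{p'}+\omega^{-p})=\varepsilon^p$. In particular $(t')^{p-1}|\dot x|^p\le1$, and so
\begin{equation}\label{eq:speed}
|x'|^p\le t'\le(\varepsilon\omega)^p\quad\text{a.e. on }\R.
\end{equation}
If $I$ is an interval of length one, \eqref{eq:speed} shows that $\gamma(I)$ has diameter at most $\varepsilon\max_I\omega$. Hence $\min_I\omega\ge(1-\varepsilon)\max_I\omega$. Since $(1-\varepsilon)^p\ge1/2$, iteration gives
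\begin{equation}\label{eq:growth}
\omega(\sigma)^p\le2^{1+|s-\sigma|}\omega(s)^p,\qquad s,\sigma\in\R.
\end{equation}

\textit{Step 2.} We smooth the curve. Define $\Gamma=(X,T)$ by
\[
X(s)=\int_{s-1}^sx(\sigma)\,d\sigma,\qquad T=\varphi*t,\qquad\varphi(s)=\tfrac12e^{-|s|}.
\]
We claim that
\begin{equation}\label{eq:smooth}
|T''|\le T',\qquad|X'|^p\le2e\,T',\qquad0<T'\le(\omega/2)^p\le\delta(\Gamma)^p.
\end{equation}
We have $T'=\varphi*t'>0$ and $T''=\varphi'*t'$, so the first bound follows from $|\varphi'|=\varphi$. For the second, Jensen's inequality and \eqref{eq:speed} give
\[
|X'(s)|^p\le\int_{s-1}^st'(\sigma)\,d\sigma\le2e\,T'(s).
\]
By \eqref{eq:speed} and \eqref{eq:growth},
\[
T'\le(\varepsilon\omega)^p\int_\R(2/e)^{|\sigma|}\,d\sigma\le7(\varepsilon\omega)^p\le(\omega/2)^p.
\]
Since $\varphi-\varphi''$ is the Dirac mass, $T-t=T''$, and therefore $|T-t|\le(\omega/2)^p$. Also $|X(s)-x(s)|\le\varepsilon\max_{[s-1,s]}\omega\le\omega(s)/2$. Thus $d(\Gamma,\gamma)\le\omega/2$ and $\delta(\Gamma)\ge\omega/2$, which completes the proof of \eqref{eq:smooth}.

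As $t'$ vanishes outside $[0,S]$, the identity $T-t=T''$ also describes the two ends of $\Gamma$:
\begin{align}
\Gamma(s)&=z_0+T'(s),&T'(s)&=e^sT'(0)&&(s\le0),\label{eq:left}\\
\Gamma(s)&=z-T'(s),&T'(s)&=e^{S-s}T'(S)&&(s\ge S+1).\label{eq:right}
\end{align}

\textit{Step 3.} We sample the smoothed curve. Let $h=1/m$, where $m\ge2A_3^p$ is an integer, and define cylinders $Q_s$ by
\[
Q_s^+=B_d(\Gamma(s),\rho_s),\qquad6\rho_s^p=hT'(s).
\]
Since $(4A_3^p+3)\rho_s^p\le T'(s)$, we have
\begin{equation}\label{eq:inside}
A_3\wt Q_s\subset B_d\bigl(\Gamma(s),T'(s)^{1/p}\bigr)\subset\Omega.
\end{equation}
The centre of $Q_{s+h}^-$ is $\Gamma(s+h)-hT'(s+h)$. By \eqref{eq:smooth}, $T'$ varies by a factor of at most $e^h$ on $[s,s+h]$. Consequently $|\log(\rho_{s+h}/\rho_s)|\le h$ and, with constants depending only on $p$,
\[
|X(s+h)-X(s)|\lesssim h^{1-1/p}\rho_s,\qquad|T(s+h)-hT'(s+h)-T(s)|\lesssim h\rho_s^p.
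\]
So if $Q_s^+$ is translated and dilated to $B_d(0,1)$, then the centre and radius of $Q_{s+h}^-$ tend to $0$ and $1$ as $h\to0$, uniformly in $s$ and in the curve. It follows that
\[
\frac{|Q_{s+h}|}{|Q_s|}\to1,\qquad\frac{|Q_s^+\cap Q_{s+h}^-|}{|Q_s|+|Q_{s+h}|}\to\frac12>\frac1{A_2}
\]
uniformly. We fix $m=m(n,p,A)$ so large that every pair $(Q_s,Q_{s+h})$ is a link.

\smallskip
\textit{Step 4.} We choose the ends of the chain. Let $a\in(0,\tau_0)$ be the contribution of the initial segment to the integral $T'(0)=\int\varphi\,t'$. It does not depend on $z$, and $a\le T'(0)\le\delta(z_0)^p$. Hence $s_1=\log(a/T'(0))$ satisfies $-D\le s_1\le0$. By \eqref{eq:left}, $T'(s_1)=a$ and $\Gamma(s_1)=z_0+a$. The cylinder $R=Q_{s_1}$ is therefore independent of $z$, and it lies in $\Omega_{\pi_T(z_*)}^-$.

Let $s_2$ be the first point of $s_1+h\N$ with $s_2\ge S+1+p\log(\delta(z)/r)$, and put $\tau=T'(s_2)$. By \eqref{eq:right} and \eqref{eq:smooth}, $\Gamma(s_2)=z-\tau$ and $\tau\le(r/2)^p$. Consider the sequence
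\[
Q_{s_1},\ Q_{s_1+h},\ \dots,\ Q_{s_2},\ Q_{s_2}+h\tau,\ Q_{s_2}+2h\tau,\ \dots,\ Q_{s_2}+\tau=:Q.
\]
The last $m$ steps are translations by $h\tau=6\rho_{s_2}^p$, so they are links with full overlap. By \eqref{eq:inside}, each of these translates $P$ satisfies $A_3\wt P\subset B_d(z,2\tau^{1/p})\subset B_d(z,r)\subset\Omega$. The sequence is thus a chain from $R$ to $Q$, and $c(Q^+)=z$. Its length is
\[
m(s_2-s_1)+m+1\lesssim1+q(z_*,z)+\log\frac{\delta(z)}r.\qedhere
\]
\end{proof}

\section{Remarks on the class of domains}\label{sec:remarks}

\subsection*{The value $A_2=2$}
The two cylinders of a link $(P,Q)$ are disjoint, since a point of $P^+\cap Q^-$ is later than all of $P$ and earlier than all of $Q$. When $A_2=2$, the link condition thus reads $|P^+\cap Q^-|\ge(|P|+|Q|)/2$, which forces $P^+=Q^-$. The only cylinders that can be reached from $R_*$ are then $R_j=R_*+6j\,r(R_*)^p$, $j\ge0$. If $\Omega_{t_0}^+\ne\varnothing$, condition \eqref{eq:holder} requires some $R_j$ to lie in $\Omega_{t_0}^+$. But its centre belongs to no $R_i^+$, so \eqref{eq:holder} fails at that point. The range $A_2>2$ in Theorem \ref{thm:main} is therefore the largest possible.

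\subsection*{A description by curves}
The proof also yields a form of the H\"older condition in which no chains appear.

\begin{corollary}
Let $A\in[2,\infty)^3$ with $A_2>2$. An open set $\Omega$ is a $(t_0,A)$-FIT H\"older domain if and only if \eqref{eq:qholder} holds for some $z_*\in\Omega_{t_0}^-$ and $D_1,D_2>0$. In particular, the class is the same for all such $A$.
\end{corollary}

\begin{proof}
Proposition \ref{prop:polygon}, \eqref{eq:holder} and \eqref{eq:thin} give \eqref{eq:qholder} with $z_*=c(R_*)$. The converse is the argument following \eqref{eq:qholder}.
\end{proof}

The introduction of \cite{MOS} asks whether the length of the shortest chain is comparable to a quantity defined by curves, without reference to a differential equation. For $z_*$ and $R$ as in Lemma \ref{lem:chain}, that lemma with $r=\delta(z)$ and Proposition \ref{prop:polygon} give
\[
\tfrac1{16}\,q(c(R),z)\le\inf_{z\in Q^+}k_{\Omega,A}(R,Q)\le D\bigl(1+q(z_*,z)\bigr),\qquad z\in\Omega.
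\]
So $q$ is such a quantity, up to a shift of the base point in time.

\end{document}
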